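\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qtr}{\mathbb{Q}^{\mathrm{tr}}}
\newcommand{\Qcm}{\mathbb{Q}^{\mathrm{cm}}}
\newcommand{\Ptr}{\Phi_{\mathbb{Q}}^{\mathrm{tr}}}
\newcommand{\Pcm}{\Phi_{\mathbb{Q}}^{\mathrm{cm}}}

\numberwithin{equation}{section}

\begin{document}

\title[Torsion over totally real and CM fields]{Torsion of rational elliptic curves over totally real and CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the torsion groups of rational elliptic curves over totally real fields and over CM fields, with no restriction on the degree. There are $47$ groups in the first case and $61$ in the second.
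\end{abstract}

\maketitle

\section{Introduction}

The torsion subgroup $E(K)_{tors}$ of an elliptic curve $E$ over a number field $K$ is finite, by the Mordell--Weil theorem. Writing $C_n$ for the cyclic group of order $n$, it has the form $C_m\oplus C_n$ with $m\mid n$. We ask which groups arise when $E$ is defined over $\Q$ and $K$ is restricted by its archimedean places instead of its degree. A \emph{CM field} is a totally imaginary quadratic extension of a totally real number field. The curves below may or may not have complex multiplication.

We use the following notation.
\begin{enumerate}
\item $\Phi_{\Q}(d)$ is the set of groups $E(K)_{tors}$, up to isomorphism, with $E$ defined over $\Q$ and $[K:\Q]=d$.
\item $\Ptr$ is the corresponding set for totally real fields $K$ of all degrees.
\item $\Pcm$ is the corresponding set for CM fields $K$ of all degrees.
\item $\Qtr$ is the field of all totally real numbers, and $\Qcm=\Qtr(i)$. The number fields contained in $\Qcm$ are exactly the totally real fields and the CM fields.
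\end{enumerate}

Mazur \cite{Maz77} found $\Phi_\Q(1)$. Najman \cite{Naj} treated $d=2,3$, and Gonz\'alez-Jim\'enez and Najman \cite{GN} treated $d=4$ and all primes $d\geq 7$. Each $\Phi_\Q(d)$ is finite by Merel's theorem \cite{Mer}, but every group $C_m\oplus C_n$ appears for some $d$.

Classifications in unbounded degree are known for several fields whose Galois group over $\Q$ is solvable. Laska and Lorenz \cite{LL} and Fujita \cite{Fuj} dealt with the compositum of all quadratic fields. Daniels, Lozano-Robledo, Najman and Sutherland \cite{DLNS} dealt with the compositum of all cubic fields. The result closest to ours is due to Chou \cite{Chou}, who classified the groups $E(\Q^{\mathrm{ab}})_{tors}$. Their finiteness had been proved by Ribet \cite{Rib}.

The field $\Qcm$ contains $\Q^{\mathrm{ab}}$, and it also contains Galois extensions with group $S_n$ for every $n$. Zhang \cite{Zha} proved by equidistribution that an abelian variety has finitely many totally real torsion points. For elliptic curves, Baker and Petsche \cite{BP} bounded their number in terms of the height of $j(E)$. For curves over $\Q$ we remove the dependence on $E$ and find the exact list of groups, which to our knowledge was not known.

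Our main theorem is as follows.

\begin{theorem}\label{main}
The set $\Ptr$ consists of the $47$ groups
\[
\begin{cases}
C_n, & n=1,\dots,21,\,24,25,26,27,32,36,37,43,50,67,163,\\
C_2\oplus C_{2n}, & n=1,\dots,10,\,12,13,16,18,25.
\end{cases}
\]
The set $\Pcm$ consists of these and the $14$ further groups
\[
\begin{cases}
C_3\oplus C_{3n},\ \ C_4\oplus C_{4n}, & n=1,\dots,4,\\
C_5\oplus C_{5n},\ \ C_6\oplus C_{6n}, & n=1,2,\\
C_8\oplus C_8,\ \ C_{10}\oplus C_{10}.
\end{cases}
\]
The groups $C_3\oplus C_9$ and $C_n$, $n=11,15,17,19,21,27,37,43,67,163$, occur for only finitely many $j$-invariants. Every other member of $\Ptr$ (respectively $\Pcm$) occurs over totally real (respectively CM) fields for infinitely many $j$-invariants.
\end{theorem}

We deduce it from the classification over the two infinite extensions.

\begin{theorem}\label{infinite}
Let $E/\Q$ be an elliptic curve. Then
\[
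E(\Qtr)_{tors}\cong
\begin{cases}
C_n, & n=1,\dots,19,\,21,25,27,37,43,67,163,\\
C_2\oplus C_{2n}, & n=1,\dots,10,\,12,13,16,18,25,
\end{cases}
\]
and
\[
E(\Qcm)_{tors}\cong
\begin{cases}
C_n, & n=1,3,5,\dots,21,\,25,27,37,43,67,163,\\
C_2\oplus C_{2n}, & n=1,\dots,10,\,12,13,16,18,25,\\
C_3\oplus C_{3n}, & n=1,3,\\
C_4\oplus C_{4n}, & n=1,\dots,4,\\
C_6\oplus C_{6n}, & n=1,2,\\
C_n\oplus C_n, & n=5,8,10.
\end{cases}
\]
Every group in either list occurs.
\end{theorem}

In particular, a rational elliptic curve has at most $163$ torsion points over any totally real or CM field, and this bound is attained. Eight groups in the second list do not occur over $\Q^{\mathrm{ab}}$. They are $C_6\oplus C_{12}$, $C_{10}\oplus C_{10}$ and $C_2\oplus C_{2n}$ for $n=10,12,13,16,18,25$.

As in \cite{Chou} and \cite{DLNS}, we turn torsion over a Galois extension into rational isogenies. Here the isogenies come from complex conjugation, which singles out a real and an imaginary circle in $E(\CC)$. We show that the torsion over $\Qtr$ and $\Qcm$ is governed by the largest Galois-stable finite subgroups of these two circles. Real structures were used to study torsion on curves with complex multiplication by Bourdon, Clark and Stankewicz \cite{BCS}. The only deep input we need is the determination of the rational points of the curves $X_0(n)$. No machine computation is used. The last theorem of the paper extends the upper bound to totally real base fields.

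\section{Notation and auxiliary results}

Fix $\overline{\Q}\subset\CC$. Put $G=\Gal(\overline{\Q}/\Q)$, and let $c\in G$ be complex conjugation. A subgroup of $E(\overline{\Q})$ is \emph{stable} if $G$ preserves it. Put
\begin{align*}
\mathcal S_0&=\{1,\dots,10,\,12,13,16,18,25\},\\
\mathcal S_1&=\{11,14,15,17,19,21,27,37,43,67,163\},\qquad \mathcal S=\mathcal S_0\cup\mathcal S_1 .
\end{align*}
The sets $\mathcal S_0$ and $\mathcal S$ are closed under taking divisors. No proper multiple of an element of $\mathcal S_1$ lies in $\mathcal S$.

\begin{theorem}[Mazur \cite{Maz78}, Kenku \cite{Ken} and others; see {\cite[Table 4]{LR}}]\label{isog}
There is an elliptic curve over $\Q$ with a stable cyclic subgroup of order $n$ if and only if $n\in\mathcal S$. For $n\in\mathcal S_0$ we have $X_0(n)\cong\mathbb P^1_\Q$. For $n\in\mathcal S_1$, the $j$-invariants of such curves are the following.
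\[
\begin{array}{c|l}
n & j\\ \hline
11 & -11\cdot131^3,\ -2^{15},\ -11^2\\
14 & -3^3\cdot5^3,\ 3^3\cdot5^3\cdot17^3\\
15 & -5^2/2,\ -5^2\cdot241^3/2^3,\ -5\cdot29^3/2^5,\ 5\cdot211^3/2^{15}\\
17 & -17^2\cdot101^3/2,\ -17\cdot373^3/2^{17}\\
19 & -2^{15}\cdot3^3\\
21 & -3^2\cdot5^6/2^3,\ 3^3\cdot5^3/2,\ -3^2\cdot5^3\cdot101^3/2^{21},\ -3^3\cdot5^3\cdot383^3/2^7\\
27 & -2^{15}\cdot3\cdot5^3\\
37 & -7\cdot11^3,\ -7\cdot137^3\cdot2083^3\\
43 & -2^{18}\cdot3^3\cdot5^3\\
67 & -2^{15}\cdot3^3\cdot5^3\cdot11^3\\
163 & -2^{18}\cdot3^3\cdot5^3\cdot23^3\cdot29^3
\end{array}
\]
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{crit}
Let $E/\Q$ be an elliptic curve and $P\in E(\overline{\Q})$. Then $P\in E(\Qtr)$ if and only if $\sigma P\in E(\R)$ for all $\sigma\in G$. Also, $P\in E(\Qcm)$ if and only if $c\sigma P=\sigma cP$ for all $\sigma\in G$.
\end{lemma}

\begin{proof}
The first claim is the definition of $\Qtr$. For the second, the identity $c\sigma z=\sigma cz$ holds for $z\in\Qtr$ and for $z=i$, hence on $\Qcm$. Conversely, if it holds for some $z$ and all $\sigma$, then $z+cz$ and $i(z-cz)$ are totally real, so $z\in\Qcm$.
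\end{proof}

The same identity shows that $\Qcm\cap\R=\Qtr$.

\subsection*{Elliptic curves over the real numbers}

Let $E/\R$ be an elliptic curve with discriminant $\Delta$; see \cite[\S V.2]{Sil} for the facts recalled here. Write $E(\CC)=\CC/\Lambda$ so that $c$ is induced by conjugation on $\CC$. Let $\omega_1$ generate $\Lambda\cap\R$ and let $\omega_2$ generate $\Lambda\cap i\R$. We write $(x,y)$ for $x\omega_1+y\omega_2$, where $x,y\in\R$. In these coordinates $c(x,y)=(x,-y)$ and
\[
\Lambda=\begin{cases}\Z^2, & \Delta>0,\\ \Z^2+\Z(\tfrac12,\tfrac12), & \Delta<0.\end{cases}
\]
The identity component $E(\R)^0$ is the image of the line $y=0$. If $\Delta<0$ then $E(\R)=E(\R)^0$. If $\Delta>0$ then $E(\R)=\{P: 2P\in E(\R)^0\}$. Since $j-1728=c_6^2/\Delta$, we have $\Delta<0$ whenever $j<1728$.

For $n\ge1$ define cyclic groups of order $n$ by
\[
R_n=R_n(E)=\langle(\tfrac1n,0)\rangle,\qquad I_n=I_n(E)=\langle(0,\tfrac1n)\rangle .
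\]
The $R_n$ are all the finite subgroups of $E(\R)^0$. A quadratic twist by a negative number replaces $c$ by $-c$, so it exchanges $R_n$ and $I_n$. A twist by a positive number preserves both. If $\Delta<0$, then $R_2=I_2$ is generated by the only real point of order $2$.

Now let $E$ be defined over $\Q$. The set of $n$ for which $R_n$ is stable is closed under divisors and least common multiples, and it is finite by Theorem \ref{isog}. So it is the set of divisors of an integer $a(E)\in\mathcal S$. We define $b(E)$ in the same way using the groups $I_n$. If $\Delta<0$, then $a(E)$ and $b(E)$ are both even when $E(\Q)[2]\neq0$, and both odd otherwise.

\begin{lemma}\label{product}
Let $a=a(E)$, $b=b(E)$ and $E'=E/I_b$. Suppose that $\Delta>0$ or that $ab$ is odd. Then $R_{ab}(E')$ is stable, and the discriminants of $E$ and $E'$ have the same sign.
\end{lemma}

\begin{proof}
Compose the dual of $E\to E'$ with the quotient map $E\to E/R_a$. The result is an isogeny $E'\to E/R_a$ of degree $ab$, defined over $\Q$ and induced by multiplication by $b$ on $\CC$.

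If $\Delta>0$, the lattices of $E'$ and $E/R_a$ are $\Z\times\frac1b\Z$ and $\frac1a\Z\times\Z$. So $E'$ has positive discriminant, and the kernel is
\[
\bigl(\tfrac1{ab}\Z\times\tfrac1b\Z\bigr)\big/\bigl(\Z\times\tfrac1b\Z\bigr)=R_{ab}(E').
\]
If $ab$ is odd, the same computation applies at each odd prime $\ell$, because $\Lambda\otimes\Z_\ell=\Z_\ell^2$. In this case $E[2]\cong E'[2]$ as $G$-modules, so the signs agree.
\end{proof}

\subsection*{Galois representations}

The torsion subgroup of $E(\overline{\Q})$ is $\Q^2/\Lambda$. The group $G$ acts on it through automorphisms of $\widehat\Lambda=\Lambda\otimes\widehat\Z$. In the coordinates above, $\sigma\in G$ acts by
\[
\sigma(x,y)=(\alpha_\sigma x+\beta_\sigma y,\ \gamma_\sigma x+\delta_\sigma y),
\]
with coefficients in $\Q\otimes\widehat\Z$. For a torsion point $P=(x,y)$ we therefore have
\begin{equation}\label{comm}
c\sigma P-\sigma cP=(2\beta_\sigma y,\,-2\gamma_\sigma x) \pmod{\widehat\Lambda}.
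\end{equation}

\begin{lemma}\label{ideals}
Let $\ell$ be a prime, and suppose that $\ell$ is odd or $\Delta>0$. Then the $\ell$-adic components of the $\gamma_\sigma$ generate the ideal $a(E)\Z_\ell$, and those of the $\beta_\sigma$ generate $b(E)\Z_\ell$.
\end{lemma}

\begin{proof}
We have $\Lambda\otimes\Z_\ell=\Z_\ell^2$, so the coefficients are integral at $\ell$. An element $\sigma$ preserves $R_{\ell^k}$ exactly when $\ell^k\mid\gamma_\sigma$. It preserves $I_{\ell^k}$ exactly when $\ell^k\mid\beta_\sigma$.
\end{proof}

Put $L=2\cdot163!$, and let $G_E(L)$ be the image of $G$ in $\Aut(E[L])$. The next lemma provides most of our examples.

\begin{lemma}\label{generic}
Let $a,b$ be positive integers with $ab\in\mathcal S_0$, and let $\epsilon$ be a sign. If $\epsilon$ is negative, assume that $b=1$ or that $ab$ is odd. Then there are elliptic curves $E/\Q$, with infinitely many distinct $j$-invariants, such that $\Delta$ has sign $\epsilon$ and
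\[
G_E(L)=\{g\in\Aut(E[L]) : gR_a=R_a,\ gI_b=I_b\}.
\]
\end{lemma}

\begin{proof}
Let $X/\Q$ be the modular curve of triples $(E,A,B)$, where $A$ and $B$ are cyclic subgroups of orders $a$ and $b$ with $A\cap B=0$. Sending a triple to the cyclic isogeny $E/B\to E\to E/A$ gives $X\cong X_0(ab)\cong\mathbb P^1_\Q$.

The field of modular functions of level $L$ is Galois over $\Q(j)$ with group $\GL_2(\Z/L\Z)/\{\pm1\}$ \cite[Theorem 6.6]{Shi}. Its Galois group over $\Q(X)$ is $H/\{\pm1\}$, where $H$ is the stabiliser of $(A,B)$. A non-cuspidal point of $X(\Q)$ with $j\ne0,1728$ is represented by a curve $E/\Q$ with $A$ and $B$ stable. By Hilbert's irreducibility theorem, $\pm G_E(L)=H$ for all such points outside a thin set.

For $t>0$, let $\Lambda_t$ be the lattice $\Z+\Z it$ if $\epsilon$ is positive, and $\Z+\Z\frac{1+it}{2}$ if $\epsilon$ is negative. Our assumptions give $R_a\cap I_b=0$ in $\CC/\Lambda_t$. The triples $(\CC/\Lambda_t,R_a,I_b)$ define a non-constant continuous map $(0,\infty)\to X(\R)$, so its image contains an open interval. This interval contains $\gg T^2$ rational points of height at most $T$ for large $T$, while a thin set contains $O(T)$ of them \cite[\S3.4]{Ser}.

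We thus obtain infinitely many rational triples $(E,A,B)$ with $j\neq0,1728$ and $\pm G_E(L)=H$, each isomorphic over $\CC$ to some $(\CC/\Lambda_t,R_a,I_b)$. The two complex conjugations on such a curve differ by an automorphism, hence by $\pm1$. After twisting $E$ by $-1$ if necessary, they agree. Then $A=R_a$, $B=I_b$, and $\Delta$ has sign $\epsilon$. Finally, twist by a prime $q$ with $\sqrt q\notin\Q(E[L])$. This keeps the real structure and replaces $G_E(L)$ by $\pm G_E(L)=H$.
\end{proof}

\section{Classification of $\Ptr$ and $\Pcm$}

We first compute the torsion of a given curve over $\Qtr$ and $\Qcm$, and then prove Theorems \ref{infinite} and \ref{main}. In the next three results, $E/\Q$ is an elliptic curve, $a=a(E)$ and $b=b(E)$.

\begin{lemma}\label{positive}
If $\Delta>0$, then $ab\in\mathcal S_0$. If $ab$ is odd, then $ab\in\mathcal S$.
\end{lemma}

\begin{proof}
In both cases Lemma \ref{product} gives a curve $E'/\Q$ on which $R_{ab}$ is stable, so $ab\in\mathcal S$.

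Suppose that $\Delta>0$ and $ab\in\mathcal S_1$. Then $E'$ has positive discriminant, so $j(E')\ge1728$. The table in Theorem \ref{isog} has three positive entries. Two of them, $5\cdot211^3/2^{15}$ and $3^3\cdot5^3/2$, are smaller than $1728$. Hence $ab=14$ and $j(E')=3^3\cdot5^3\cdot17^3=j(\sqrt{-7})$.

The lattice of $E'$ is therefore rectangular, with sides in the ratio $1:\sqrt7$ in some order. Dividing by $R_2$ halves one side, so $j(E'/R_2)$ equals $j(2\sqrt{-7})$ or $j(\sqrt{-7}/2)$. These are the singular moduli of the two inequivalent primitive forms $X^2+28Y^2$ and $4X^2+7Y^2$ of discriminant $-112$. So neither is rational, and $R_2(E')$ is not stable. This contradicts the stability of $R_{14}(E')$.
\end{proof}

\begin{theorem}\label{tr}
We have
\[
E(\Qtr)_{tors}=\begin{cases}R_a\cong C_a, & \Delta<0,\\ I_2\oplus R_{2a}\cong C_2\oplus C_{2a}, & \Delta>0.\end{cases}
\]
\end{theorem}

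\begin{proof}
By Lemma \ref{crit}, $E(\Qtr)_{tors}$ is the union of the finite stable subgroups of $E(\R)$. If $\Delta<0$, these are the stable groups $R_n$, and the claim follows.

Let $\Delta>0$, and let $M\subset E(\R)$ be a finite stable subgroup. Then $2M$ is a stable subgroup of $E(\R)^0$, so $M\subset[2]^{-1}R_a$. Conversely, $[2]^{-1}R_a=I_2\oplus R_{2a}$ is stable and lies in $E(\R)$.
\end{proof}

\begin{theorem}\label{cm}
Let $M=E(\Qcm)_{tors}$.
\begin{enumerate}
\item If $\Delta>0$, then $M=R_{2a}\oplus I_{2b}$.
\item If $\Delta<0$ and $E(\Q)[2]=0$, then $M=R_a\oplus I_b$, and $ab$ is odd.
\item If $\Delta<0$ and $E(\Q)[2]\ne0$, then $E[2]\subset M$ and $ab/4\in\mathcal S_0$. The order of $M$ is $ab$ if the subgroups $R_{2a}$ and $I_{2b}$ have the same field of definition, and $ab/2$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{crit} and \eqref{comm}, a torsion point $(x,y)$ lies in $M$ if and only if
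\begin{equation}\label{test}
(2\beta_\sigma y,\,-2\gamma_\sigma x)\in\widehat\Lambda\qquad\text{for all }\sigma\in G.
\end{equation}

\medskip\noindent
\fbox{$\Delta>0$}: Here $\widehat\Lambda=\widehat\Z^2$. By Lemma \ref{ideals}, condition \eqref{test} says that $2by\in\Z$ and $2ax\in\Z$.

\medskip\noindent
\fbox{$\Delta<0$, $E(\Q)[2]=0$}: Here $a$ and $b$ are odd. The same argument at the odd primes shows that the odd part of $M$ is $R_a\oplus I_b$.

The group $M$ is stable, and $G$ permutes the three points of order $2$ transitively. So if $M$ had a point of order $2$, it would contain the real one. Since $\Qcm\cap\R=\Qtr$, that point would be totally real. But its two other conjugates are not real, a contradiction.

\medskip\noindent
\fbox{$\Delta<0$, $E(\Q)[2]\neq0$}: Here $a$ and $b$ are even. The field $\Q(E[2])$ is quadratic, so $E[2]\subset M$.

The curve $E'=E/R_2$ is defined over $\Q$ and has lattice $\frac12\Z^2$, so its discriminant is positive. The preimages in $E$ of $R_n(E')$ and $I_n(E')$ are $R_{2n}$ and $I_{2n}$. Hence $a(E')=a/2$ and $b(E')=b/2$, and Lemma \ref{positive} gives $ab/4\in\mathcal S_0$.

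The coordinates on $E$ and $E'$ differ by a scalar, so the two curves have the same coefficients $\beta_\sigma,\gamma_\sigma$. By Lemma \ref{ideals} for $E'$, we can write
\[
\gamma_\sigma=\tfrac a2\,\gamma'_\sigma,\qquad \beta_\sigma=\tfrac b2\,\beta'_\sigma,\qquad \gamma'_\sigma,\beta'_\sigma\in\widehat\Z,
\]
where each of the families $(\gamma'_\sigma)$ and $(\beta'_\sigma)$ generates the unit ideal of every $\Z_\ell$. Since $\widehat\Lambda\subset\frac12\widehat\Z^2$, condition \eqref{test} forces $x=u/(2a)$ and $y=v/(2b)$ with $u,v\in\Z$. The points of this form make up a subgroup $M_0$ of $\Q^2/\Lambda$ of order $2ab$. On $M_0$, condition \eqref{test} becomes
\begin{equation}\label{parity}
\beta'_\sigma v\equiv\gamma'_\sigma u\pmod 2\qquad\text{for all }\sigma\in G.
\end{equation}

Passing to $E'$, we see that $\sigma$ preserves $R_{2a}$ exactly when $\gamma'_\sigma$ is even, and preserves $I_{2b}$ exactly when $\beta'_\sigma$ is even. A cyclic subgroup of even order $n$ lies in exactly two cyclic subgroups of order $2n$. So the stabilisers of $R_{2a}$ and $I_{2b}$ both have index $2$ in $G$.

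If the stabilisers are equal, then \eqref{parity} says that $u\equiv v\pmod2$, and $M$ has index $2$ in $M_0$. If they differ, then $(\beta'_\sigma,\gamma'_\sigma)$ takes both values $(1,0)$ and $(0,1)$ modulo $2$. In that case \eqref{parity} says that $u$ and $v$ are even, and $M$ has index $4$ in $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
By Theorem \ref{tr} and Lemma \ref{positive}, the group $E(\Qtr)_{tors}$ is $C_n$ with $n\in\mathcal S$, or $C_2\oplus C_{2n}$ with $n\in\mathcal S_0$. This is the first list.

By Theorem \ref{cm} and Lemma \ref{positive}, the group $E(\Qcm)_{tors}$ either has odd order lying in $\mathcal S$, or contains $E[2]$ and has order dividing $4N$ for some $N\in\mathcal S_0$. So it has one of the forms
\begin{equation}\label{forms}
C_m\oplus C_n\ \ (mn\in\mathcal S\text{ odd}),\qquad C_{2m}\oplus C_{2n}\ \ (mn\in\mathcal S_0),
\end{equation}
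with $m\mid n$. Writing these out gives the second list. It remains to realise each group.

\medskip\noindent
\fbox{$C_{2m}\oplus C_{2n}$, $mn\in\mathcal S_0$}: Take $E$ from Lemma \ref{generic} with $(a,b)=(n,m)$ and $\Delta>0$. Then $G_E(L)$ contains the maps $(x,y)\mapsto(x,y+nx)$ and $(x,y)\mapsto(x+my,y)$. Hence $a(E)=n$ and $b(E)=m$, and $E(\Qcm)_{tors}\cong C_{2m}\oplus C_{2n}$. We also get $E(\Qtr)_{tors}\cong C_2\oplus C_{2n}$.

\medskip\noindent
\fbox{$C_m\oplus C_n$, $mn\in\mathcal S_0$ odd}: Take $E$ from Lemma \ref{generic} with $(a,b)=(n,m)$ and $\Delta<0$. The group $G_E(L)$ surjects onto $\Aut(E[2])$, so $E(\Q)[2]=0$. The same two maps, now on the odd part of $E[L]$, show that $a(E)=n$ and $b(E)=m$. So $E(\Qcm)_{tors}\cong C_m\oplus C_n$.

\medskip\noindent
\fbox{$C_n$ over $\Qtr$, $n\in\mathcal S_0$}: Take $E$ from Lemma \ref{generic} with $(a,b)=(n,1)$ and $\Delta<0$. The full stabiliser of $R_n$ in $\Aut(E[L])$ preserves no larger cyclic subgroup of $E[L]$ containing $R_n$. So $a(E)=n$ and $E(\Qtr)_{tors}\cong C_n$.

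\medskip\noindent
\fbox{$C_{14}$ over $\Qtr$}: Take $E$ with $j(E)=-3^3\cdot5^3$, so that $\Delta<0$. It has a stable cyclic subgroup of order $14$. After a twist by $-1$ if necessary, $c$ acts trivially on this subgroup, which is then $R_{14}$. So $a(E)=14$.

\medskip\noindent
\fbox{$C_n$, $n\in\mathcal S_1$ odd}: Let $E/\Q$ have a stable cyclic subgroup $C$ of order $n$. The element $c$ acts by a sign on each Sylow subgroup $C'$ of $C$, say of order $\ell^k$. If the sign is $-1$, replace $E$ by $E/C'$, replace $C'$ by $E[\ell^k]/C'$, and replace the other Sylow subgroups by their images. This changes the sign at $\ell$ and no other sign.

We may therefore assume that $C$ is real, so that $C=R_n$. No proper multiple of $n$ lies in $\mathcal S$, so $a(E)=n$. Lemma \ref{positive} gives $\Delta<0$. As $a(E)$ is odd, so is $b(E)$, and Lemma \ref{positive} then gives $b(E)=1$. Thus $E(\Qtr)_{tors}=E(\Qcm)_{tors}\cong C_n$.

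\medskip\noindent
\fbox{$C_3\oplus C_9$}: Let $E$ be the curve just constructed for $n=27$, and put $E'=E/R_3$. The groups $R_9(E')=R_{27}/R_3$ and $I_3(E')=E[3]/R_3$ are stable. Since $E'[2]\cong E[2]$, the curve $E'$ falls under Theorem \ref{cm}(2). Lemma \ref{positive} forces $a(E')=9$ and $b(E')=3$. So $E'(\Qcm)_{tors}\cong C_3\oplus C_9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T=C_m\oplus C_n$ with $m\mid n$. Write $n^\circ=n/\gcd(2,n)$, so that $2T$ has order $m^\circ n^\circ$. Consider the two conditions
\begin{enumerate}
\item[(A)] $m^\circ n^\circ\in\mathcal S_0$,
\item[(B)] $mn$ is odd and lies in $\mathcal S_1$.
\end{enumerate}
We show that $T\in\Pcm$ if and only if (A) or (B) holds, and that $T\in\Ptr$ if and only if, in addition, $m\le2$.

Suppose that $T\cong E(K)_{tors}$ with $K\subset\Qcm$. Then $T$ embeds in one of the groups \eqref{forms}. If it embeds in $C_{2m'}\oplus C_{2n'}$ with $m'n'\in\mathcal S_0$, then $2T$ embeds in $C_{m'}\oplus C_{n'}$, and (A) holds. Otherwise $mn$ is odd and lies in $\mathcal S$, so (A) or (B) holds. If $K$ is totally real, then $T$ embeds in $E(\R)$, so $m\le2$. We now prove the converse.

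\medskip\noindent
\fbox{Condition (A)}: Take $E$ from Lemma \ref{generic} with $(a,b)=(n^\circ,m^\circ)$ and $\Delta>0$. Let $K$ be the field generated by the points of $R_n\oplus I_m$. By Theorem \ref{cm}, $K\subset\Qcm$ and $E(K)_{tors}\subset E[L]$. If $m\le2$, then $K$ is totally real by Theorem \ref{tr}.

The maps $(x,y)\mapsto(x,y+nx)$ and $(x,y)\mapsto(x+my,y)$ lie in $G_E(L)$, and their common fixed points form exactly the group $R_n\oplus I_m$. So both maps come from $\Gal(\overline{\Q}/K)$, and $E(K)_{tors}=R_n\oplus I_m\cong T$. This works for infinitely many values of $j(E)$.

\medskip\noindent
\fbox{Condition (B)}: Here $T$ is $C_3\oplus C_9$, or $C_n$ with $n\in\mathcal S_1$ odd. In the previous proof we found $E$ with $E(\Qcm)_{tors}\cong T$, all of whose points are totally real when $T$ is cyclic. Let $K$ be the field generated by these points. Then $E(K)_{tors}\cong T$.

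Moreover, by Theorem \ref{cm} and Lemma \ref{positive}, any curve $E$ for which $T$ embeds in $E(\Qcm)$ falls under Theorem \ref{cm}(2) and has $a(E)b(E)=mn$. By Lemma \ref{product}, it admits an isogeny of degree at most $163$ to a curve from the table in Theorem \ref{isog}. This leaves finitely many values of $j(E)$.

\medskip
In both cases $K\subset\Q(E[L])$ and $E(\Qcm)_{tors}\subset E[L]$. Choose a prime $q$ with $\sqrt{-q}\notin\Q(E[L])$. Then $K(\sqrt{-q})$ is a CM field that meets $\Q(E[L])$ in $K$. So the torsion of $E$ over it is again $T$, and $T\in\Pcm$.

Finally we list the solutions of (A). Since $m^\circ\mid n^\circ$, the square of $m^\circ$ divides an element of $\mathcal S_0$. Hence $m^\circ\le5$, and we obtain the following table.
\[
\begin{array}{c|l}
m & n\\ \hline
1 & 1,3,5,7,9,13,25,\ \text{and } 2N \text{ for } N\in\mathcal S_0\\
2 & 2N \text{ for } N\in\mathcal S_0\\
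3 & 3,6,12\\
4 & 4,8,12,16\\
5 & 5,10\\
6 & 6,12\\
8 & 8\\
10 & 10
\end{array}
\]
These $50$ groups and the $11$ groups satisfying (B) are the groups in the statement.
\end{proof}

We end with the bound that the same argument gives over other base fields. It does not yield a classification there.

\begin{theorem}
Let $k$ be a totally real number field. Suppose that every cyclic isogeny of elliptic curves defined over $k$ has degree at most $B$. Then $\#E(\Qcm)_{tors}\le4B$ for every elliptic curve $E/k$.
\end{theorem}

\begin{proof}
The group $G_k=\Gal(\overline{\Q}/k)$ contains $c$. Define $a$ and $b$ using $G_k$ in place of $G$; they are at most $B$. Lemmas \ref{product} and \ref{ideals} hold with the same proofs. The group $M=E(\Qcm)_{tors}$ is stable under $G_k$, and its points satisfy \eqref{test} for all $\sigma\in G_k$. So the proof of Theorem \ref{cm} gives upper bounds for $M$.

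In the three cases of that theorem, with $E(k)[2]$ in place of $E(\Q)[2]$, we find that $\#M$ is at most $4ab$, $ab$ and $ab$ respectively. In the first two cases, Lemma \ref{product} gives $ab\le B$. In the third, the same lemma applied to $E/R_2$ gives $ab/4\le B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} M. Baker and C. Petsche, \emph{Global discrepancy and small points on elliptic curves}, Int. Math. Res. Not. (2005), no. 61, 3791--3834.

\bibitem{BCS} A. Bourdon, P. L. Clark and J. Stankewicz, \emph{Torsion points on CM elliptic curves over real number fields}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8457--8496.

\bibitem{Chou} M. Chou, \emph{Torsion of rational elliptic curves over the maximal abelian extension of $\mathbb Q$}, Pacific J. Math. \textbf{302} (2019), 481--509.

\bibitem{DLNS} H. B. Daniels, \'A. Lozano-Robledo, F. Najman and A. V. Sutherland, \emph{Torsion subgroups of rational elliptic curves over the compositum of all cubic fields}, Math. Comp. \textbf{87} (2018), 425--458.

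\bibitem{Fuj} Y. Fujita, \emph{Torsion subgroups of elliptic curves in elementary abelian $2$-extensions of $\mathbb Q$}, J. Number Theory \textbf{114} (2005), 124--134.

\bibitem{GN} E. Gonz\'alez-Jim\'enez and F. Najman, \emph{Growth of torsion groups of elliptic curves upon base change}, Math. Comp. \textbf{89} (2020), 1457--1485.

\bibitem{Ken} M. A. Kenku, \emph{On the number of $\mathbb Q$-isomorphism classes of elliptic curves in each $\mathbb Q$-isogeny class}, J. Number Theory \textbf{15} (1982), 199--202.

\bibitem{LL} M. Laska and M. Lorenz, \emph{Rational points on elliptic curves over $\mathbb Q$ in elementary abelian $2$-extensions of $\mathbb Q$}, J. Reine Angew. Math. \textbf{355} (1985), 163--172.

\bibitem{LR} \'A. Lozano-Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}, Math. Ann. \textbf{357} (2013), 279--305.

\bibitem{Maz77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

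\bibitem{Maz78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{Mer} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem{Naj} F. Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. \textbf{23} (2016), 245--272.

\bibitem{Rib} K. A. Ribet, \emph{Torsion points of abelian varieties in cyclotomic extensions}, appendix to a paper of N. M. Katz and S. Lang, Enseign. Math. \textbf{27} (1981), 315--319.

\bibitem{Ser} J.-P. Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, Boston, 1992.

\bibitem{Shi} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.

\bibitem{Sil} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 151, Springer, 1994.

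\bibitem{Zha} S.-W. Zhang, \emph{Equidistribution of small points on abelian varieties}, Ann. of Math. \textbf{147} (1998), 159--165.

\end{thebibliography}

\end{document}
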